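\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prb}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Equilibration under Power Repulsion and Attraction]{Equilibration of Gradient Flows with Power Repulsion and Attraction: the Full Range on the Line and a Counterexample in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wasserstein gradient flow in which a probability density repels itself through the kernel $|x|^{q_r}$ and is drawn towards a profile $\omega$ of mass $m$ by the kernel $|x|^{q_a}$, with $1\le q_r\le q_a\le2$. On the real line we show that solutions converge narrowly as $t\to\infty$ if and only if $q_r<q_a$ or $m\ge1$. For $1<q_r<2$, where convergence was known only along subsequences, the limit is the unique minimizer of the energy, and we give a formula for it. If $q_r=q_a<2$ and $m=1$, the limit is $\omega$ itself. We then ask whether this last statement holds in every dimension. We prove it for the kernel $|x|$ in the plane, and we disprove it, for an open set of data, in all dimensions $d\ge12$.
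\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and results}
This paper is about the limit $t\to\infty$ in the equation
\begin{equation}\label{eq:pde}
\partial_t\mu+\nabla\cdot\big(\mu\,v[\mu]\big)=0,\qquad v[\mu]=\nabla\psi_r*\mu-\nabla\psi_a*\omega,\qquad \mu(0)=\mu_0,
\end{equation}
posed on $\R^d$, with the kernels
\[
\psi_r(x)=|x|^{q_r},\qquad \psi_a(x)=|x|^{q_a},\qquad 1\le q_r\le q_a\le2 .
\]
The initial datum $\mu_0$ and the profile $\omega$ are non-negative, bounded and compactly supported, and their masses are $1$ and $m>0$. Equation \eqref{eq:pde} is the Wasserstein gradient flow of
\[
\E[\mu]=\int\psi_a*\omega\dd\mu-\frac12\iint\psi_r(x-y)\dd\mu(x)\dd\mu(y).
\]
We speak of the \emph{confining case} if $q_r<q_a$ or $m>1$, and of the \emph{discrepancy case} if $q_r=q_a<2$ and $m=1$.

Di~Francesco, Fornasier, H\"utter and Matthes \cite{DFHM} determined the behavior on the line for $q_r=1$ and for $q_r=2$. For the other exponents, their main theorem \cite[Theorem 4.13]{DFHM} says that $\mu(t_n)$ tends to some steady state along some sequence $t_n\to\infty$, provided that $m=1$ and either $1<q_r<q_a<2$ or $1<q_r=q_a<4/3$. The difficulty in going further is that there are steady states other than the minimizer of $\E$, for instance a point mass at the minimum of $\psi_a*\omega$. The energy dissipation does not distinguish them from the minimizer, and the known bounds on the density grow exponentially in time.

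We remove all of these restrictions. Let $d=1$ and $1<q_r<2$.
\begin{itemize}
\item In the confining case, every solution converges in the distance $W_\infty$ to the unique minimizer $\mu^\star$ of $\E$, see Theorem \ref{thm:conf}. The support of $\mu^\star$ is an interval, and its density is given by formula \eqref{eq:formula}.
\item In the discrepancy case, every solution converges to $\omega$. If $q_r=q_a$ and $m<1$, no solution converges narrowly. See Theorem \ref{thm:bal}.
\end{itemize}
Together with \cite[Theorems 4.2, 4.4 and 4.6]{DFHM}, this gives a classification on the line: \emph{for all $1\le q_r\le q_a\le2$ and $m>0$, the solution converges narrowly if and only if $q_r<q_a$ or $m\ge1$.}

It is natural to ask whether, in the discrepancy case, $\mu(t)\to\omega$ in every dimension. The answer depends on $d$.
\begin{itemize}
\item For $d=2$ and $q_r=q_a=1$, every solution converges to $\omega$, see Theorem \ref{thm:plane}.
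\item For $d+q_r>12$, in particular for all $d\ge12$, there is an open set of pairs $(\mu_0,\omega)$, containing smooth ones, for which $\mu(t)$ stays away from $\omega$ for all times, see Theorem \ref{thm:trap}.
\end{itemize}
The positive results are proved in two steps. First, repulsion prevents the solution from concentrating on very small sets. Second, on a steady state that does not charge such sets, the divergence of the velocity vanishes along with the velocity. The domination principle for Riesz potentials then determines the sign of the divergence everywhere. In the counterexample, the mass is trapped near sixteen spheres.

\subsection{Motivation: dithering and discrepancies}
In the discrepancy case, $\E$ is, up to normalization, the squared maximum mean discrepancy between $\mu$ and $\omega$ for the kernel $-|x|^{q_r}$. For $d=2$ and $q_r=1$, its restriction to empirical measures is the functional used in \cite{TSGSW} to replace a gray-scale image $\omega$ by dots, and \eqref{eq:pde} was introduced in \cite{FHaS} as the corresponding kinetic model. Flows of this type are also used for sampling \cite{AKSG}. In both applications the purpose of the flow is to reach $\omega$. That it does so on the line for all exponents in $[1,2)$ had been suggested by numerical experiments, see \cite[Section 3.1.2]{Hut}.

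\subsection{Results from the literature}
The two works closest to ours treat \eqref{eq:pde} in arbitrary dimension. Rosenzweig, Slep\v{c}ev and Wang \cite{RSW} prove, in the discrepancy case, that all limit points of a solution are steady states, and that $\omega$ is the only absolutely continuous steady state with finite moment of order $q_r$. They deduce $\mu(t)\to\omega$ under the assumption of uniform-in-time moment and $L^p$ bounds, and they leave open whether convergence holds without it. They also construct singular steady states on spheres. Fornasier, Huang and Sun \cite{FHuS} prove that supports stay bounded in the confining case, relate steady states to a fractional Dirichlet problem, and compute examples. They obtain convergence along subsequences, and full convergence if the limit point is unique.

Unconditional convergence to $\omega$ is known for $d=q_r=q_a=1$ \cite{DFHM,DSBHS}, and for a flow modified by jumps \cite{DLRR}. On the torus, \cite{CCCF} proves global convergence for the Coulomb kernel and local convergence for smoother Riesz kernels. Lin and Rigollet \cite{LR} prove global convergence on closed manifolds for $C^2$ kernels and the uniform target.

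Several of our tools have antecedents. Identifying a steady state by differentiating its velocity on its support goes back at least to \cite{BV}. Lemma \ref{lem:frostman} is a dynamical counterpart of the dimension bound for local minimizers in \cite{BCLR1}. Entropy dissipation, which we use in the plane, is the main tool of \cite{LR}. The identity behind Lemma \ref{lem:virial} is used for the same purpose in \cite{DLRR}. Stable spherical shells for equations without a profile $\omega$ are studied in \cite{BCLR2}. Finally, our counterexample uses the fact that kernel interpolants on a shrinking set of nodes tend to polynomial interpolants \cite{DF,SRFH}; we prove the version that we need.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects facts on solutions, the energy and Riesz potentials. Section \ref{sec:line} treats the line and Section \ref{sec:higher} the higher dimensions. The spheres needed for the counterexample are constructed in Appendix \ref{sec:app}.

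\subsection*{Notations}
From now on $q:=q_r<2$ and $\psi:=\psi_r$, with $\nabla\psi(0):=0$. The set of probability measures is $\prb$, and $\prb_2$ consists of those with finite second moment. Narrow convergence is convergence against bounded continuous functions. We use the same letter for a measure and its density, and $L^\infty_c$ stands for the bounded functions of compact support. Constants $c,C>0$ may depend on the data but not on time. Statements in \cite{DFHM} are numbered as in the arXiv version.

\section{Solutions, energy and potentials}\label{sec:prelim}

\subsection{Existence of solutions}
The following is known, see \cite[Theorem 3.3 and Lemma 4.12]{DFHM} for $d=1$ and \cite{RSW,FHuS} for general $d$.

\begin{proposition}[Well-posedness]
Assume that $d=1$ and $q>1$, or that $d\ge2$ and we are in the discrepancy case. Then \eqref{eq:pde} has a unique global solution whose density and support are bounded on bounded time intervals. The velocity $v(t,x)=v[\mu(t)](x)$ is continuous, and Lipschitz in $x$ uniformly on bounded time intervals. The measure $\mu(t)$ is the image of $\mu_0$ under the flow $\Xi_t$ of $v$, and
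\begin{equation}\label{eq:diss}
\E[\mu(t)]+\int_0^t\D[\mu(\tau)]\dd\tau=\E[\mu_0],\qquad \D[\mu]:=\int|v[\mu]|^2\dd\mu .
\end{equation}
\end{proposition}

\begin{definition}[Steady state]\label{def:steady}
A \emph{steady state} is a measure $\mu\in\prb$ with finite moment of order $q-1$ such that $v[\mu]=0$ holds $\mu$-almost everywhere.
\end{definition}

If $q>1$, or if $\mu$ has no atoms, then $v[\mu]$ is continuous, and for a steady state it vanishes on all of $\supp\mu$.

\subsection{The energy}
For a signed measure $\nu$ of total mass zero and with finite second moment, one has
\begin{equation}\label{eq:norm}
\|\nu\|^2:=-\iint\psi(x-y)\dd\nu(x)\dd\nu(y)=c_{d,q}\int|\widehat\nu(\xi)|^2|\xi|^{-d-q}\dd\xi
\end{equation}
with $c_{d,q}>0$, see \cite{FH} or \cite[Appendix B]{DFHM}. Thus $\|\cdot\|$ is a norm. For $\mu,\mu'\in\prb_2$, expanding the square gives
\begin{equation}\label{eq:expand}
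\E[\mu']=\E[\mu]+\int\phi[\mu]\dd(\mu'-\mu)+\frac12\|\mu'-\mu\|^2,\qquad \phi[\mu]:=\psi_a*\omega-\psi*\mu .
\end{equation}
Note that $v[\mu]=-\nabla\phi[\mu]$. In the discrepancy case $\E[\mu]=\E[\omega]+\frac12\|\mu-\omega\|^2$. There $\|\mu(t)-\omega\|$ is non-increasing, and $\D[\mu(t)]$ is integrable over $(0,\infty)$.

\begin{lemma}[Compactness]\label{lem:comp}
Let $\mu_n\in\prb_2$ be such that $\|\mu_n-\delta_0\|$ is bounded. Then a subsequence converges narrowly to some $\bar\mu\in\prb$ with finite moment of order $q-1$. Along this subsequence the following holds.
\begin{enumerate}
\item[(a)] $\int f\dd\mu_n\to\int f\dd\bar\mu$ for every continuous $f$ with $|f(x)|\le C(1+|x|^{q-1})$.
\item[(b)] If $q>1$ or $\bar\mu$ has no atoms, then $\nabla\psi*\mu_n\to\nabla\psi*\bar\mu$ locally uniformly. If in addition $\D[\mu_n]\to0$, then $\bar\mu$ is a steady state.
\end{enumerate}
Moreover, $\|\mu_n-\mu\|\to0$ with $\mu\in\prb_2$ implies that $\mu_n\to\mu$ narrowly.
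\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{FH}, reproduced as \cite[Theorem B.4]{DFHM}, the moments of $\mu_n$ of each order $r<q/2$ are bounded. Since $q-1<q/2$, this gives tightness and (a). If $x_n\to x$, the same argument applied to the translates of $\mu_n$ shows that $\nabla\psi*\mu_n(x_n)\to\nabla\psi*\bar\mu(x)$; for $q=1$ we use that $\bar\mu(\{x\})=0$. This is locally uniform convergence. Hence $\int\chi|v[\mu_n]|^2\dd\mu_n\to\int\chi|v[\bar\mu]|^2\dd\bar\mu$ for all $\chi\in C_c(\R^d)$, and (b) follows. If $\|\mu_n-\mu\|\to0$, then Fatou's lemma in \eqref{eq:norm} shows that every narrow limit point has the same Fourier transform as $\mu$.
\end{proof}

\begin{lemma}[From a sequence to the trajectory]\label{lem:virial}
In the discrepancy case, suppose that $t_n\to\infty$, that $t_n\D[\mu(t_n)]\to0$, and that $\mu(t_n)\to\omega$ narrowly. Then $\|\mu(t)-\omega\|\to0$ as $t\to\infty$.
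\end{lemma}

\begin{proof}
Symmetrizing and using $x\cdot\nabla\psi(x)=q\psi(x)$, we find
\begin{equation}\label{eq:virial}
\frac q2\|\mu-\omega\|^2=\int x\cdot v[\mu]\dd\omega-\int x\cdot v[\mu]\dd\mu .
\end{equation}
Put $\mu=\mu(t_n)$. The first integral tends to zero by Lemma \ref{lem:comp}(b). By Minkowski's inequality and \eqref{eq:diss},
\[
\Big(\int|x|^2\dd\mu(t)\Big)^{1/2}=\Big(\int|\Xi_t|^2\dd\mu_0\Big)^{1/2}\le C+\int_0^t\D[\mu(\tau)]^{1/2}\dd\tau\le C(1+\sqrt t).
\]
So the second integral in \eqref{eq:virial} is bounded by $C(1+\sqrt{t_n})\D[\mu(t_n)]^{1/2}$, which tends to zero as well. The claim follows because $\|\mu(t)-\omega\|$ is monotone.
\end{proof}

\subsection{Riesz potentials}
We need two classical facts, see \cite[Theorems 1.29 and 1.15]{Lan}.

\begin{lemma}[Domination and uniqueness]\label{lem:dom}
Let $d\in\{1,2\}$, $0<\alpha<d$ and $I(x)=|x|^{\alpha-d}$. Let $\mu\ge0$ be a finite measure of finite Riesz energy $\int I*\mu\dd\mu$.
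\begin{enumerate}
\item[(a)] Let $\sigma\ge0$ be a measure and $\gamma\ge0$ a constant. If $I*\mu\le I*\sigma+\gamma$ holds $\mu$-a.e., then it holds everywhere.
\item[(b)] Let $\tilde\mu\ge0$ have finite Riesz energy. If $I*\mu\le I*\tilde\mu$ holds $\mu$-a.e.\ and $I*\tilde\mu\le I*\mu$ holds $\tilde\mu$-a.e., then $\mu=\tilde\mu$.
\end{enumerate}
\end{lemma}

In (b), the hypotheses say that $\mu-\tilde\mu$ has non-positive Riesz energy, so this is the strict positive definiteness of $I$. The case $d=1$ of (a) follows from the planar one: apply the latter to $\mu\otimes\mathcal L^1|_{[-R,R]}$ and $\sigma\otimes\mathcal L^1$, and let $R\to\infty$.

\section{Asymptotic behavior on the line}\label{sec:line}
In this section $d=1$ and $1<q<2$. We write
\[
k(x)=\psi''(x)=q(q-1)|x|^{q-2},\qquad U=\psi_a'*\omega .
\]
Thus $k$ is a multiple of the Riesz kernel of order $\alpha=q-1\in(0,1)$. The derivative $U'=\psi_a''*\omega$ is continuous and bounded by a constant $L$. It has the form
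\begin{equation}\label{eq:sigma}
U'=k*\sigma+\gamma,\qquad
(\sigma,\gamma)=
\begin{cases}
(\omega,\,0)&\text{if }q_a=q,\\
(\kappa\,|\cdot|^{q_a-q-1}*\omega,\,0)&\text{if }q<q_a<2,\\
(0,\,2m)&\text{if }q_a=2.
\end{cases}
\end{equation}
Here $\kappa>0$ is the constant in the Riesz composition formula $\psi_a''=\kappa\,k*|\cdot|^{q_a-q-1}$. For any $\mu\in\prb$ we set
\begin{equation}\label{eq:Delta}
\Delta_\mu(x,y):=\int_x^y(k*\mu-U')=\int\big[\psi'(y-z)-\psi'(x-z)\big]\dd\mu(z)-U(y)+U(x).
\end{equation}
This is $v[\mu](y)-v[\mu](x)$ whenever $v[\mu]$ is defined. The last integrand is bounded by $2q|y-x|^{q-1}$. Hence $\Delta_\mu(x,y)$ is jointly continuous in $x$, $y$ and $\mu$, with the narrow topology for $\mu$.

\subsection{The pseudo-inverse and non-concentration}
As in \cite{DFHM}, we use the pseudo-inverse $X_\mu(z)=\inf\{x:\mu((-\infty,x])>z\}$, $0\le z<1$. Recall that $W_\infty(\mu,\nu)=\sup|X_\mu-X_\nu|$. For a solution, $X(t,z)=X_{\mu(t)}(z)$ satisfies $\partial_tX=v(t,X)$.

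\begin{lemma}[Non-concentration]\label{lem:frostman}
For all $t\ge0$ and all intervals $J$, one has $\mu(t)(J)\le C|J|^{2-q}$. In particular, narrow limit points of $\mu(t)$ have no atoms.
\end{lemma}

\begin{proof}
Fix $0\le z_1<z_2<1$, and put $h=z_2-z_1$ and $\ell(t)=X(t,z_2)-X(t,z_1)$. Then
\begin{equation}\label{eq:ell}
\dot\ell=\Delta_{\mu(t)}\big(X(t,z_1),X(t,z_2)\big).
\end{equation}
For $x<y$, the last integrand in \eqref{eq:Delta} is non-negative. If $x\le z\le y$, it equals $q(y-z)^{q-1}+q(z-x)^{q-1}\ge q(y-x)^{q-1}$. Therefore
\[
\dot\ell\ge q\,h\,\ell^{q-1}-L\,\ell .
\]
The right-hand side is positive for $0<\ell<(qh/L)^{1/(2-q)}$, and $\ell(0)\ge h/\|\mu_0\|_{L^\infty}$. Since $h\le1$, we get
\[
\ell(t)\ge\min\big\{h/\|\mu_0\|_{L^\infty},\,(qh/L)^{1/(2-q)}\big\}\ge c\,h^{1/(2-q)}
\]
for all $t$, which is the asserted bound. For open intervals it passes to narrow limits.
\end{proof}

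\subsection{Steady states}
The absence of atoms is all that we need to know about a limit.

\begin{lemma}[Monotonicity of the velocity]\label{lem:mono}
Let $\mu\in\prb$ have no atoms, and let $\Delta_\mu(x,y)=0$ for all $x,y\in\supp\mu$. Then $k*\mu\le U'$ everywhere on $\R$.
\end{lemma}

\begin{proof}
Let $x\in\supp\mu$. As $x$ is not an atom, there are $y_n\in\supp\mu\setminus\{x\}$ with $y_n\to x$. By assumption,
\[
\int\frac{\psi'(y_n-z)-\psi'(x-z)}{y_n-x}\dd\mu(z)=\frac{U(y_n)-U(x)}{y_n-x}.
\]
The integrands are non-negative and tend to $k(x-z)$ for $z\ne x$. Fatou's lemma gives $k*\mu(x)\le U'(x)\le L$. In particular $\mu$ has finite Riesz energy, and the claim follows from \eqref{eq:sigma} and Lemma \ref{lem:dom}(a).
\end{proof}

For $a<b$ define, with $s=(q-1)/2$,
\[
\varrho(x)=\frac{\sin\pi s}{\pi}\,\big((x-a)(b-x)\big)^{-s}\,\mathbf 1_{(a,b)}(x)
\]
and
\begin{equation}\label{eq:formula}
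\mu_{a,b}(x)=\sigma(x)\mathbf 1_{(a,b)}(x)+\varrho(x)\left(\frac{\gamma}{q(q-1)}+\int_{\R\setminus[a,b]}\frac{\big((y-a)(y-b)\big)^s}{|x-y|}\,\sigma(y)\dd y\right).
\end{equation}
This is M.~Riesz's balayage onto $[a,b]$, see \cite{Riesz,Lan}. Classically, $|\cdot|^{q-2}*\varrho=1$ on $(a,b)$. The inversion $x\mapsto1/(x-y)$ about a point $y\notin[a,b]$ turns this identity into
\[
\int_a^b|x'-x|^{q-2}\,\varrho(x)\,\frac{\big((y-a)(y-b)\big)^s}{|x-y|}\dd x=|x'-y|^{q-2},\qquad a<x'<b .
\]
With \eqref{eq:sigma} and Tonelli's theorem we obtain
\begin{equation}\label{eq:bal}
k*\mu_{a,b}=U'\quad\text{on }(a,b).
\end{equation}
In particular, $\mu_{a,b}$ has finite mass and finite Riesz energy.

\begin{proposition}[Steady states without atoms]\label{prp:steady}
Let $\mu$ be a steady state without atoms.
\begin{enumerate}
\item[(a)] In the discrepancy case, $\mu=\omega$.
\item[(b)] In the confining case, $v[\mu]$ is non-increasing and vanishes exactly on $\supp\mu$, which is an interval $[a,b]$. Moreover,
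\begin{equation}\label{eq:min}
\E[\mu']\ge\E[\mu]+\tfrac12\|\mu'-\mu\|^2\qquad\text{for all }\mu'\in\prb_2,
\end{equation}
so there is at most one such $\mu$. One has $\mu=\mu_{a,b}$, and $a<b$ is the only pair for which $\mu_{a,b}$ has mass one and $\int U\dd\mu_{a,b}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mono}, $k*\mu\le U'$. Hence $\mu$ has finite Riesz energy and $v=v[\mu]$ is non-increasing.

(a) The masses agree, so $v(x)=\int[\psi'(x-y)-\psi'(x)]\dd(\mu-\omega)(y)$. The integrand is bounded by $2q|y|^{q-1}$ and tends to zero as $x\to\pm\infty$. Thus $v(\pm\infty)=0$, and so $v\equiv0$. It follows that $k*\mu=k*\omega$ Lebesgue-a.e., hence $\omega$-a.e., and Lemma \ref{lem:dom}(b) gives $\mu=\omega$.

(b) We have
\begin{equation}\label{eq:far}
|\psi'*\mu(x)|\le q|x|^{q-1}+q\int|y|^{q-1}\dd\mu(y),\qquad U(x)\sim\pm\, m\,q_a|x|^{q_a-1}\quad(x\to\pm\infty).
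\end{equation}
In the confining case this gives $v(\pm\infty)=\mp\infty$. So the zero set of $v$ is a compact interval $[a,b]\supset\supp\mu$, and $a<b$. The function $\phi[\mu]$ is convex and minimal on $[a,b]$. Therefore the linear term in \eqref{eq:expand} is non-negative, which proves \eqref{eq:min}.

Since $v=0$ on $[a,b]$, we have $k*\mu=U'$ Lebesgue-a.e.\ there. By \eqref{eq:bal}, $k*\mu\le k*\mu_{a,b}$ on $(a,b)$, with equality $\mu_{a,b}$-a.e. Lemma \ref{lem:dom}(b) yields $\mu=\mu_{a,b}$.

Whenever $\mu_{a,b}$ has mass one, the bracket in \eqref{eq:formula} is bounded below on $(a,b)$ by a positive constant. This is clear if $q_a>q$. If $q_a=q$, it holds because $\omega([a,b])\le1<m$. So $\supp\mu_{a,b}=[a,b]$. By \eqref{eq:bal}, $v[\mu_{a,b}]$ is constant on $[a,b]$, and since $\psi'$ is odd, the constant equals $-\int U\dd\mu_{a,b}$. Thus the two conditions on $(a,b)$ hold exactly when $\mu_{a,b}$ is a steady state. This proves the last claim.
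\end{proof}

\begin{remark}[Unbounded density]
By the proof just given, the density in (b) blows up at both endpoints. Steady states are required to be bounded in \cite[Definition 4.1]{DFHM}, and in the confining case with $1<q<2$ none exists. For $q_r<q_a$, the conclusion of \cite[Theorem 4.13]{DFHM} should therefore be read in the sense of Definition \ref{def:steady}, which is what the proof there gives.
\end{remark}

\subsection{The case $q_r<q_a$ or $m>1$}

\begin{theorem}[Convergence to the minimizer]\label{thm:conf}
Let $d=1$ and $1<q_r<2$. In the confining case there is exactly one steady state $\mu^\star$ without atoms. It is the unique minimizer of $\E$ in $\prb_2$, it is described by Proposition \ref{prp:steady}(b), and every solution satisfies
\[
\lim_{t\to\infty}W_\infty(\mu(t),\mu^\star)=0 .
\]
\end{theorem}

\begin{proof}
We first bound the support, as is done in \cite{FHuS}. The inequality $\|\mu-\delta_0\|^2\ge0$ says that $\frac12\iint\psi(x-y)\dd\mu\dd\mu\le\int|x|^q\dd\mu$. In the confining case it follows that
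\[
\E[\mu]\ge\int\big(\psi_a*\omega-|x|^q\big)\dd\mu\ge c\int|x|^q\dd\mu-C .
\]
So $\E$ is bounded below, and the $q$th moment of $\mu(t)$ is bounded. By \eqref{eq:far} there is an $R$ such that $\supp\mu_0\subset[-R,R]$ and $x\,v(t,x)<0$ for all $|x|\ge R$ and $t\ge0$. Hence $\supp\mu(t)\subset[-R,R]$ for all $t$.

By \eqref{eq:diss} there are $t_n\to\infty$ with $\D[\mu(t_n)]\to0$. By Lemmas \ref{lem:comp} and \ref{lem:frostman}, we may assume that $\mu(t_n)$ tends narrowly to a steady state $\mu^\star$ without atoms. Proposition \ref{prp:steady}(b) applies to $\mu^\star$. The energy is monotone in time and narrowly continuous on measures supported in $[-R,R]$, so $\E[\mu(t)]\to\E[\mu^\star]$. By \eqref{eq:min}, $\|\mu(t)-\mu^\star\|\to0$. Thus $\mu(t)\to\mu^\star$ narrowly, and $v(t,\cdot)\to v[\mu^\star]$ uniformly on $[-R,R]$.

Let $[a,b]=\supp\mu^\star$ and $\varepsilon>0$. For all large $t$, we have $v(t,\cdot)\le-c$ on $[b+\varepsilon,R]$ and $v(t,\cdot)\ge c$ on $[-R,a-\varepsilon]$, with $c>0$ depending on $\varepsilon$. So eventually $\supp\mu(t)\subset[a-\varepsilon,b+\varepsilon]$. The function $X_{\mu^\star}$ is continuous and increases from $a$ to $b$. The monotone functions $X(t,\cdot)$ converge to it pointwise on $(0,1)$, and by the bound on the supports they converge uniformly.
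\end{proof}

\subsection{The case $q_r=q_a$ and $m\le1$}

\begin{theorem}[Convergence to the profile]\label{thm:bal}
Let $d=1$ and $1<q_r=q_a<2$.
\begin{enumerate}
\item[(a)] If $m=1$, every solution satisfies $\|\mu(t)-\omega\|\to0$ and $\mu(t)\to\omega$ narrowly as $t\to\infty$.
\item[(b)] If $m<1$, no solution converges narrowly as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) As $\D[\mu(t)]$ is integrable, there are $t_n\to\infty$ with $t_n\D[\mu(t_n)]\to0$. By Lemmas \ref{lem:comp} and \ref{lem:frostman}, a subsequence of $\mu(t_n)$ tends to a steady state without atoms. This is $\omega$ by Proposition \ref{prp:steady}(a), and Lemma \ref{lem:virial} applies.

(b) Suppose that $\mu(t)\to\bar\mu$ narrowly. By Lemma \ref{lem:frostman}, $\bar\mu$ has no atoms. Let $z_1<z_2$ be continuity points of $X_{\bar\mu}$ in $(0,1)$, so that $X(t,z_i)\to x_i:=X_{\bar\mu}(z_i)$. In \eqref{eq:ell}, $\ell(t)$ converges and $\dot\ell(t)\to\Delta_{\bar\mu}(x_1,x_2)$. Hence $\Delta_{\bar\mu}(x_1,x_2)=0$. Such points $x_i$ are dense in $\supp\bar\mu$, so Lemma \ref{lem:mono} gives $k*\bar\mu\le k*\omega$. Integrating over $[-R,R]$, we get
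\[
\int\frac{\psi'(R-z)+\psi'(R+z)}{2qR^{q-1}}\dd\bar\mu(z)\le\int\frac{\psi'(R-z)+\psi'(R+z)}{2qR^{q-1}}\dd\omega(z).
\]
The integrand is non-negative and tends to $1$ locally uniformly as $R\to\infty$. Fatou's lemma gives $1\le m$, a contradiction.
\end{proof}

\section{Asymptotic behavior in higher dimensions}\label{sec:higher}
Throughout this section we are in the discrepancy case, so $v[\mu]=\nabla\psi*(\mu-\omega)$.

\subsection{The case $d=2$, $q=1$}
Here $\Delta\psi=I$ with $I(x)=|x|^{-1}$. We have no analogue of Lemma \ref{lem:frostman} in the plane. Instead we bound $\mathcal I[\mu]:=\int I*\mu\dd\mu$ on average in time, which is just enough to exclude concentration on curves.

\begin{proposition}[Steady states of finite Riesz energy]\label{prp:plane}
Let $d=2$ and $q=1$. If $\mu$ is a steady state with $\mathcal I[\mu]<\infty$, then $\mu=\omega$.
\end{proposition}

\begin{proof}
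The measure $\mu$ has no atoms, so $v=v[\mu]$ is continuous and vanishes on $S=\supp\mu$.

\emph{Step 1. The divergence of $v$ vanishes $\mu$-a.e.}
For $z\ne0$ we have $|\nabla\psi(z+h)-\nabla\psi(z)|\le2|h|/|z|$. By dominated convergence, $v$ is differentiable at each point $x$ with $I*\mu(x)<\infty$, and there
\[
\operatorname{tr}Dv(x)=I*\mu(x)-I*\omega(x).
\]
This applies to $\mu$-almost every $x$.

Let $x\in S$ be such a point, and suppose that $Dv(x)\ne0$. If $w$ is a non-zero row of $Dv(x)$, then $w\cdot(y-x)=o(|y-x|)$ for $y\in S$. So $x$ belongs to one of the countably many closed sets
\[
A_{e,j}=\big\{x\in S:\ |e\cdot(y-x)|\le\tfrac12|y-x|\ \text{ for all }y\in S\text{ with }|y-x|<1/j\big\},
\]
where $j\in\mathbb N$ and $e$ ranges over a countable dense set of unit vectors.

On a Borel subset of $A_{e,j}$ of diameter less than $1/j$, the projection onto $e^\perp$ is bi-Lipschitz. It maps the restriction of $\mu$ to a compactly supported measure $\lambda$ on a line with $\iint|\tau-\tau'|^{-1}\dd\lambda\dd\lambda<\infty$. If $\lambda\ne0$, then splitting the line into intervals of length $r$ and using the Cauchy--Schwarz inequality gives $(\lambda\otimes\lambda)(\{|\tau-\tau'|\le r\})\ge cr$ for small $r$, and the double integral diverges. So $\lambda=0$ and $\mu(A_{e,j})=0$.

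Hence $I*\mu=I*\omega$ holds $\mu$-a.e. By Lemma \ref{lem:dom}(a),
\begin{equation}\label{eq:dom2}
I*\mu\le I*\omega\quad\text{on }\R^2 .
\end{equation}

\emph{Step 2. The first moment of $\mu$ is finite.}
Let $R$ be large, $x\in S$, $|x|\ge R$ and $\hat x=x/|x|$. Since $v(x)=0$ and the masses agree,
\[
\int\big(1-\hat x\cdot\nabla\psi(x-y)\big)\dd\mu(y)=\int\big(1-\hat x\cdot\nabla\psi(x-y)\big)\dd\omega(y)\le CR^{-2},
\]
because the angle between $x$ and $x-y$ is $O(1/R)$ for $y\in\supp\omega$. The integrand is non-negative. Let $\Sigma$ be the intersection of $\{|x|\ge R\}$ with a sector of opening $\pi/3$. For $x,y\in\Sigma$, the sum of the integrand and its transpose is
\[
2-(\hat x-\hat y)\cdot\nabla\psi(x-y)\ge2-|\hat x-\hat y|\ge1 .
\]
Integration over $\Sigma\times\Sigma$ gives $\mu(\Sigma)^2\le2CR^{-2}\mu(\Sigma)$. Thus $\mu(\{|x|\ge R\})\le12CR^{-2}$.

\emph{Step 3. Equality holds in \eqref{eq:dom2}.}
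Let $\chi(x)=e^{-|x|^2}$ and $g=I*\chi$. The function $g$ is smooth, bounded and even, so $|g(y)-g(0)|\le C\min\{|y|^2,1\}$. We have
\[
\int\chi(x/R)\,\big(I*\omega-I*\mu\big)(x)\dd x=\int R\,\big[g(y/R)-g(0)\big]\dd(\omega-\mu)(y).
\]
The integrand on the right is bounded by $C\min\{|y|^2/R,R\}\le C|y|$. By Step 2, the right-hand side tends to zero as $R\to\infty$. In view of \eqref{eq:dom2}, $I*\mu=I*\omega$ Lebesgue-a.e., and Lemma \ref{lem:dom}(b) gives $\mu=\omega$.
\end{proof}

\begin{theorem}[Convergence in the plane]\label{thm:plane}
Let $d=2$, $q_r=q_a=1$ and $m=1$. Then every solution satisfies $\|\mu(t)-\omega\|\to0$ and $\mu(t)\to\omega$ narrowly as $t\to\infty$.
\end{theorem}

\begin{proof}
Since $D^2\psi$ is locally integrable and $\mu(t)$ is bounded and compactly supported, locally uniformly in $t$, the gradient $Dv=D^2\psi*(\mu(t)-\omega)$ is continuous. Liouville's formula gives
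\[
\int\log\det D\Xi_T\dd\mu_0=\int_0^T\!\!\int\operatorname{div}v\dd\mu(t)\dd t\ge\int_0^T\mathcal I[\mu(t)]\dd t-T\,\|I*\omega\|_{L^\infty}.
\]
As $|v|\le2$, the set $\Xi_T(\supp\mu_0)$ has area at most $C(1+T)^2$. By Jensen's inequality, the left-hand side is at most $\log\big(C\|\mu_0\|_{L^\infty}(1+T)^2\big)$. Therefore $\int_0^T\mathcal I[\mu(t)]\dd t\le C(1+T)$.

So the mean of $\mathcal I[\mu(t)]$ over $[n,2n]$ is bounded. The mean of $t\,\D[\mu(t)]$ over the same interval tends to zero. By Markov's inequality, there are $t_n\in[n,2n]$ with $\mathcal I[\mu(t_n)]\le C$ and $t_n\D[\mu(t_n)]\to0$. By Lemma \ref{lem:comp}, a subsequence of $\mu(t_n)$ tends narrowly to some $\bar\mu$, and $\mathcal I[\bar\mu]<\infty$ by lower semicontinuity. Hence $\bar\mu$ has no atoms and is a steady state. Proposition \ref{prp:plane} and Lemma \ref{lem:virial} finish the proof.
\end{proof}

\subsection{The case $d+q>12$}
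Write $x=(x',x'')\in\R^{d-3}\times\R^3$, and put
\[
\pi(x)=(|x'|,x''),\qquad H=(0,\infty)\times\R^3 .
\]
For $y\in H$, let $\lambda_y$ be the uniform probability measure on the sphere $\pi^{-1}(y)$. The distance from $x$ to this sphere is $|\pi(x)-y|$. The following proposition is proved in Appendix \ref{sec:app}.

\begin{proposition}[Sixteen attracting spheres]\label{prp:spheres}
Let $1\le q<2$ and $d+q>12$. There are distinct points $p_1,\dots,p_{16}\in H$ and a finite convex combination $\omega^\circ$ of measures $\lambda_y$ with the following property. For $\mu^\circ=\frac1{16}\sum_j\lambda_{p_j}$ one has
\[
\phi^\circ:=\psi*(\omega^\circ-\mu^\circ)=\Phi\circ\pi\quad\text{on }\pi^{-1}(H),
\]
where $\Phi\in C^2(H)$ satisfies $\nabla\Phi(p_j)=0$ and $D^2\Phi(p_j)>0$ for every $j$. In particular, $\mu^\circ\ne\omega^\circ$.
\end{proposition}

The next theorem does not assume any symmetry of the data, nor that $\mu_0$ is supported near the spheres.

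\begin{theorem}[Failure of convergence]\label{thm:trap}
Let $1\le q_r=q_a=q<2$ and $d+q>12$. For every $\varepsilon>0$ there is an $\eta>0$ such that, for all probability densities $\mu_0,\omega\in L^\infty_c(\R^d)$,
\[
\|\mu_0-\mu^\circ\|<\eta\ \text{ and }\ \|\omega-\omega^\circ\|<\eta\quad\Longrightarrow\quad\sup_{t\ge0}\|\mu(t)-\mu^\circ\|\le\varepsilon .
\]
In particular, there are probability densities $\mu_0,\omega\in C_c^\infty(\R^d)$, both supported on the same ball and positive in its interior, for which $\omega$ is not a narrow limit point of $\mu(t)$.
\end{theorem}

\begin{proof}
Choose $\rho>0$ so small that the closed balls of radius $\rho$ around the $p_j$ are disjoint subsets of $H$, and that $\nabla\Phi(y)\cdot(y-p_j)>0$ for $0<|y-p_j|\le\rho$. Let $N_j=\{x:|\pi(x)-p_j|\le\rho\}$. On the tube $N_j$, the function $\phi^\circ$ has minimum $\Phi(p_j)$, and $-\nabla\phi^\circ$ points strictly inwards on $\partial N_j$. By Lemma \ref{lem:comp}(b), there is an $\varepsilon_0>0$ such that $\nabla\psi*(\mu-\omega)$ also points strictly inwards on every $\partial N_j$ whenever $\|\mu-\mu^\circ\|\le\varepsilon_0$ and $\|\omega-\omega^\circ\|\le\varepsilon_0$. We may assume that $\varepsilon\le\varepsilon_0$.

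Suppose that no $\eta$ works. Then there are data with $\|\mu_0^n-\mu^\circ\|\to0$ and $\|\omega^n-\omega^\circ\|\to0$, and first times $t_n$ at which the solution $\mu_n:=\mu^n(t_n)$ satisfies $\|\mu_n-\mu^\circ\|=\varepsilon$. For large $n$, no particle leaves a tube before time $t_n$. Hence
\[
\mu_n(N_j)\ge\mu_0^n(N_j)\to\tfrac1{16}.
\]
Along a subsequence, $\mu_n$ tends narrowly to some $\bar\mu\in\prb$, which must give mass $\frac1{16}$ to each of the closed sets $N_j$. The function $\phi^\circ$ is continuous and grows at most like $|x|^{q-1}$. By Lemma \ref{lem:comp}(a),
\[
\lim_{n\to\infty}\int\phi^\circ\dd(\mu_n-\mu^\circ)=\sum_j\int_{N_j}\big(\phi^\circ-\Phi(p_j)\big)\dd\bar\mu\ge0 .
\]
Expanding the square, we obtain
\[
\|\mu_n-\omega^\circ\|^2=\|\mu^\circ-\omega^\circ\|^2+2\int\phi^\circ\dd(\mu_n-\mu^\circ)+\varepsilon^2\ge\|\mu^\circ-\omega^\circ\|^2+\varepsilon^2-o(1).
\]
On the other hand, the energy decreases along the flow, so
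\[
\|\mu_n-\omega^\circ\|\le\|\mu_0^n-\omega^n\|+\|\omega^n-\omega^\circ\|=\|\mu^\circ-\omega^\circ\|+o(1).
\]
This is a contradiction.

For the last assertion, choose $\varepsilon$ and $\eta$ with $\varepsilon+\eta<\|\mu^\circ-\omega^\circ\|$. Mollify $\mu^\circ$ and $\omega^\circ$, and mix in a small multiple of a smooth density that is positive on a large open ball and zero outside. This gives admissible $\mu_0$ and $\omega$. If $\omega$ were a narrow limit point of $\mu(t)$, Fatou's lemma in \eqref{eq:norm} would give $\|\omega-\mu^\circ\|\le\varepsilon$, which is false.
\end{proof}

It follows that the uniform bounds assumed in the convergence theorem of \cite{RSW} cannot hold for all solutions in these dimensions.

\section{Conclusion}
On the line, the question of convergence is now answered for all $1\le q_r\le q_a\le2$ and all masses, and for $q_r>1$ the limit is identified wherever \cite{DFHM} left it undetermined. In the discrepancy case, convergence to $\omega$ extends to the planar dithering model, but not to all dimensions.

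Several questions remain. We do not decide the discrepancy case for $3<d+q\le12$, and we have no reason to think that $12$ is optimal. Our arguments give no rate of convergence. For $1<q_r=q_a<2$ and $m<1$ we prove non-convergence, but do not describe what happens to the excess mass. The regime $q_r>q_a$ is not treated.

\appendix
\section{Proof of Proposition \ref{prp:spheres}}\label{sec:app}
We need a potential whose local minima include all the points that carry the mass. We first find a polynomial that is determined by its values and gradients at its own local minima. We then reproduce it by kernel interpolation on a small scale.

\begin{lemma}[A rigid quartic]\label{lem:quartic}
There are a polynomial $P$ of degree four on $\R^4$ and distinct points $y^1,\dots,y^{16}$ with $\nabla P(y^j)=0$ and $D^2P(y^j)>0$, such that the only polynomial $g$ of degree at most four with $g(y^j)=0$ and $\nabla g(y^j)=0$ for all $j$ is $g=0$.
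\end{lemma}

\begin{proof}
Let $u_i=y_i^2-1$ and
\[
P=\sum_{i=1}^4u_i^2+\delta\,Q,\qquad Q=y_2y_3y_4+y_1y_3y_4+y_1y_2y_4+y_1y_2y_3 .
\]
For small $\delta>0$, the implicit function theorem gives a non-degenerate local minimum $y^j=w^j+O(\delta)$ of $P$ near each vertex $w^j$ of the cube $\{-1,1\}^4$. Put $\chi_l=y_l\,\partial_lQ$. The equation $\nabla P(y^j)=0$ gives
\begin{equation}\label{eq:u}
u_l(y^j)=-\tfrac\delta4\,\chi_l(w^j)+O(\delta^2).
\end{equation}
The polynomial $\chi_l$ is the sum of the three monomials of $Q$ that contain $y_l$. So $\chi_1,\dots,\chi_4$ are linearly independent, multi-affine and homogeneous of degree three.

Every $g$ of degree at most four can be written as
\[
g=g_0+\sum_iu_i\,g_i+\sum_{i,l}a_{il}\,u_iu_l ,
\]
where $g_0,\dots,g_4$ are multi-affine, $g_1,\dots,g_4$ have degree at most two, and $a$ is a symmetric matrix. Let $M=\sum_{i\ge1}|g_i|+\delta|a|$, with $|\cdot|$ a norm on the coefficients. Assume that $g$ and $\nabla g$ vanish at all $y^j$.

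By \eqref{eq:u}, $g_0(y^j)=O(\delta M)$. Multi-affine polynomials are determined by their values on the cube, and, with uniform bounds, by their values at nearby points. So $|g_0|=O(\delta M)$. Next,
\[
\partial_ig=\partial_ig_0+2y_i\,g_i+\sum_lu_l\,\partial_ig_l+4y_i\sum_la_{il}u_l .
\]
Evaluating at $y^j$ and using \eqref{eq:u}, we find
\[
g_i(w^j)-\frac\delta2\sum_la_{il}\,\chi_l(w^j)=O(\delta M)\qquad\text{for all }i,j.
\]
The left-hand side is the value at $w^j$ of a multi-affine polynomial, whose coefficients are therefore $O(\delta M)$. Its terms of degree at most two form $g_i$, and its cubic terms determine the numbers $\delta a_{il}$. Hence $M\le C\delta M$, with $C$ independent of $\delta$. For small $\delta$ this forces $M=0$, and then $g=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:spheres}]
\emph{Step 1. (The reduced kernel)}
For $y=(y_1,y'')$ and $z=(z_1,z'')$ in $H$, let
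\[
K(y,z)=-\iint\psi(x-\tilde x)\dd\lambda_y(x)\dd\lambda_z(\tilde x)=-\int_{\mathbb S^{d-4}}\big|(y_1e-z_1\theta,\ y''-z'')\big|^q\dd\theta .
\]
Here $e\in\mathbb S^{d-4}$ is fixed and $\mathrm d\theta$ is the normalized surface measure. By symmetry, $\psi*\lambda_z(x)=-K(\pi(x),z)$. We have $|y_1e-z_1\theta|\ge\sqrt{y_1z_1}\,|e-\theta|$. So the derivatives of the integrand in $(y,z)$ up to order eight are bounded by $C|e-\theta|^{q-8}$, locally uniformly. This is integrable because $8-q<d-4$. Hence $K\in C^8(H\times H)$. This is the only place where the hypothesis $d+q>12$ enters.

Let $\mathcal N$ be the space of finite linear combinations $\nu$ of the functionals $f\mapsto\partial^\beta f(y)$, with $|\beta|\le4$ and $y\in H$, that satisfy $\nu(1)=0$. Define $B(\nu,\nu')$ by applying $\nu$ and $\nu'$ to the two variables of $K$. We claim that $B(\nu,\nu)\ge0$ and
\begin{equation}\label{eq:CS}
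|\nu(f)|^2\le C\,B(\nu,\nu)\int|\xi|^{d+q}\,\big|\widehat{f\circ\pi}(\xi)\big|^2\dd\xi\qquad\text{for all }f\in C_c^\infty(H).
\end{equation}
If $\nu=\sum c_i\delta_{z_i}$, then $B(\nu,\nu)=\|\sum c_i\lambda_{z_i}\|^2$, and the claim follows from \eqref{eq:norm} and the Cauchy--Schwarz inequality. The general case follows by taking limits of difference quotients, since $K\in C^8$. In particular, $B$ is a scalar product on $\mathcal N$.

\emph{Step 2. (Interpolation on a small scale)}
Let $P$ and $y^j$ be as in Lemma \ref{lem:quartic}, and let $o=(1,0,0,0)$. Fix $\zeta\in C_c^\infty(H)$ equal to one near $o$. For small $h>0$ put
\[
p_j=o+h\,y^j,\qquad f_h(y)=h^4\,P\big((y-o)/h\big)\,\zeta(y).
\]
The polynomial factor has bounded coefficients, so the integral in \eqref{eq:CS} is bounded for $f=f_h$ as $h\to0$.

Let $\mathcal N_h\subset\mathcal N$ consist of the functionals
\begin{equation}\label{eq:nu}
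\nu(f)=\sum_j\big(c_j\,f(p_j)+b_j\cdot\nabla f(p_j)\big),\qquad \sum_jc_j=0 .
\end{equation}
There is a unique $\nu_h\in\mathcal N_h$ with $B(\nu,\nu_h)=\nu(f_h)$ for all $\nu\in\mathcal N_h$. Taking $\nu=\nu_h$ and using \eqref{eq:CS}, we see that $B(\nu_h,\nu_h)\le C$ uniformly in $h$.

Let $\Phi_h(y)=\nu_h(K(y,\cdot))+C_h$. Then $\nu(\Phi_h)=B(\nu,\nu_h)$ for all $\nu\in\mathcal N$. So for a suitable constant $C_h$, the function $\Phi_h$ has the same values and gradients as $f_h$ at all $p_j$. In particular, $\nabla\Phi_h(p_j)=0$.

For $|\beta|=4$, let $\nu_y(f)=\partial^\beta f(y)-\partial^\beta f(o)$. Then
\[
|\partial^\beta\Phi_h(y)-\partial^\beta\Phi_h(o)|=|B(\nu_y,\nu_h)|\le C\,B(\nu_y,\nu_y)^{1/2}.
\]
The right-hand side does not depend on $h$, and it tends to zero as $y\to o$ because $K\in C^8$. Let $G_h(y)=h^{-4}\Phi_h(o+hy)$, and let $T_h$ be its Taylor polynomial of degree four at the origin. It follows that $G_h-T_h\to0$ in $C^4_{\rm loc}(\R^4)$ as $h\to0$. Now $G_h$ and $P$ have the same values and gradients at the $y^j$. Hence the values and gradients of $T_h-P$ at these points tend to zero, and Lemma \ref{lem:quartic} implies $T_h\to P$. Therefore $D^2G_h(y^j)\to D^2P(y^j)$. We fix $h$ so small that $D^2\Phi_h(p_j)>0$ for all $j$.

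\emph{Step 3. (Passage to positive measures)}
Let $c_j$ and $b_j$ be the coefficients of $\nu_h$ in \eqref{eq:nu}. For $\tau$ near zero and $\tilde b=(\tilde b_j)$ near $b=(b_j)$, define
\[
F(\tau,\tilde b;y)=\sum_j\Big(c_j\,K(y,p_j-16\tau\tilde b_j)+\int_0^1\tilde b_j\cdot\nabla_zK(y,p_j-16\vartheta\tau\tilde b_j)\dd\vartheta\Big).
\]
This is a $C^7$ function, and $F(0,b;\cdot)=\Phi_h-C_h$. The Jacobian of the map $\tilde b\mapsto(\nabla_yF(0,\tilde b;p_i))_i$ is the Gram matrix, with respect to $B$, of the first partial derivatives at the $p_j$. It is therefore invertible. By the implicit function theorem, for small $\tau>0$ there is a $\tilde b$ close to $b$ such that $\nabla_yF(\tau,\tilde b;p_j)=0$ for all $j$. The Hessians $D_y^2F(\tau,\tilde b;p_j)$ remain positive definite.

Fix such a $\tau$, small enough that
\[
\omega^\circ=\sum_j\Big(\frac1{16}-\tau c_j\Big)\lambda_{p_j-16\tau\tilde b_j}
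\]
is a probability measure. Then, with $y=\pi(x)$,
\[
\psi*(\omega^\circ-\mu^\circ)(x)=\sum_j\Big[\frac1{16}K(y,p_j)-\Big(\frac1{16}-\tau c_j\Big)K(y,p_j-16\tau\tilde b_j)\Big]=\tau F(\tau,\tilde b;y).
\]
So $\Phi=\tau F(\tau,\tilde b;\cdot)$ has the required properties.
\end{proof}

\end{document}
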